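\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}

\title{Sharp bounds for the tangent space of the punctual Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\crk}{corank}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\fm{{\mathfrak m}}
\def\Oc{{\mathcal O}}
\def\Ic{{\mathcal I}}
\def\Gc{{\mathcal G}}
\def\Nc{{\mathcal N}}
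\def\Uc{{\mathcal U}}
\def\Hnc{{(\CC^2)^{[n]}}}
\def\Snc{{(\CC^2)^{(n)}}}
\def\Ham{{\mathrm{Ham}}}
\def\eps{\varepsilon}

\begin{document}
\maketitle

\section*{Introduction}

This paper concerns the lower bound of Bejleri and Stapleton for the Zariski tangent space of the punctual Hilbert scheme of a smooth surface. We replace the bound by a formula valid at every point, show that the bound is attained exactly at the quasi-homogeneous subschemes, and prove two optimal inequalities in the opposite direction.

Let $\Hnc$ be the Hilbert scheme of $n$ points in the plane and let $h:\Hnc\to\Snc$ be the Hilbert--Chow morphism. The \emph{punctual Hilbert scheme} $P_n\subset \Hnc$ is the variety of subschemes supported at the origin. Its points are the ideals $I=I_\xi$ of colength $n$ in the ring $R=\CC[[x,y]]$, whose maximal ideal we call $\fm$.

By Fogarty \cite{Fogarty}, $\Hnc$ is smooth and irreducible of dimension $2n$. By Brian\c{c}on \cite{Briancon}, $P_n$ is irreducible of dimension $n-1$, and Haiman \cite[Prop.~2.10]{Haiman} proved that it is the scheme-theoretic fiber of $h$ over $n\cdot[0]$. Stapleton \cite{Stapleton} studied a map $\alpha_n:(T_{\CC^2})^{[n]}\to T_\Hnc$ between vector bundles of rank $2n$. At $[\xi]$ it sends a vector field $v$ to the homomorphism $f\mapsto v(f)$ in $\Hom(I_\xi,\Oc_\xi)$. Put
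$$
r=r(\xi):=\rk(\alpha_n|_{[\xi]}).
$$
Bejleri and Stapleton \cite[Theorem A]{BS} proved that
\begin{equation}\label{BS}
\dim T_{[\xi]}P_n\ge 2n-r,
\end{equation}
with equality when $I_\xi$ is monomial, and they computed $r$ in that case. We know of no later improvement of this result.

To state ours, let $\Theta=R\partial_x\oplus R\partial_y$ and $D_I=\{v\in\Theta : v(I)\subset I\}$. We call
$$
\delta=\delta(\xi):=\dim R/\dv(D_{I_\xi})
$$
the \emph{defect} of $\xi$, where $\dv$ is the divergence. We say that $\xi$ is \emph{quasi-homogeneous} if, for some formal coordinates and some positive weights, $I_\xi$ is generated by weighted homogeneous polynomials.

\begin{thmA}
For every $[\xi]\in P_n$,
$$
\dim T_{[\xi]}P_n=2n-r+\delta.
$$
Moreover $\delta=0$, that is, equality holds in \eqref{BS}, if and only if $\xi$ is quasi-homogeneous.
\end{thmA}

Curvilinear subschemes, those with $I_\xi\not\subset\fm^2$, are monomial in suitable coordinates and so have defect zero. Our main result bounds the defect at all other points.

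\begin{thmB}
If $\xi$ is not curvilinear, then
$$
\delta\le n-r\qquad\text{and}\qquad \delta\le \frac{r+1-\sqrt{r+1}}{2}.
$$
If $r\le4$ then $\delta=0$. With this exception, each inequality describes the exact range of $\delta$:
\begin{enumerate}
\item for all integers $0\le m\le\rho$ there is a non-curvilinear $\xi$ with $n-r=\rho$ and $\delta=m$;
\item for all integers $s\ge5$ and $0\le m\le\frac12(s+1-\sqrt{s+1})$ there is a non-curvilinear $\xi$ with $r=s$ and $\delta=m$.
\end{enumerate}
\end{thmB}

\noindent In particular, away from the curvilinear locus we have the sharp two-sided estimate
$$
\crk(\alpha_n|_{[\xi]})\ \le\ \dim T_{[\xi]}P_n\ \le\ 2\crk(\alpha_n|_{[\xi]})-n.
$$
For example, $I_\xi=(y^2+x^2y+x^5,\,x^3y)$ has colength $11$, the corank of $\alpha_{11}$ there is $12$, and the tangent space has dimension $13$. We also find the first length at which \eqref{BS} can be strict, and the order of growth of the error.

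\begin{thmC}
Equality holds in \eqref{BS} at every point of $P_n$ if and only if $n\le 8$. For all $n$,
$$
\Big\lfloor\frac{n-5}{6}\Big\rfloor\le\max_{[\xi]\in P_n}\delta(\xi)<\frac n3.
$$
\end{thmC}

The space $R/\dv(D_I)$ is known in singularity theory as a moduli space of volume forms. For the ideal of an isolated hypersurface singularity, Varchenko \cite{Varchenko} showed that its dimension is the difference $\mu-\tau$ of the Milnor and Tjurina numbers. Domitrz and Rieger \cite{DR} studied it for general ideals. They showed that it compares the orbit under all coordinate changes with the volume-preserving orbit, and that it vanishes for quasi-homogeneous ideals. They proved the converse for complete intersections of modality at most one. Thus the criterion in Theorem A is an analogue of Saito's theorem \cite{Saito} that $\mu=\tau$ characterizes quasi-homogeneity. In the same way Theorem B is an analogue of the inequality $\mu/\tau<4/3$ for plane curves, proposed by Dimca and Greuel \cite{DG} and proved by Almir\'on \cite{Almiron}. Our proofs do not depend on these results.

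For Theorem A we use the symplectic form of $\Hnc$, as in \cite{BS}, and observe that $T_{[\xi]}P_n$ is the orthogonal complement of the image of the Hamiltonian vector fields. The criterion then follows from a Jordan decomposition, an idea taken from \cite{Saito}.

The hardest statement is $r+\delta\le n$. We generalize it to vector fields tangent to a normal crossing divisor, and to volume forms vanishing along that divisor. In this form it can be proved by blowing up the origin and comparing the changes in $n$, $r$ and $\delta$. For sharpness we compute one explicit family of complete intersections, and give a method for constructing ideals with prescribed $D_I$.

\section{The proof of Theorem A}

Let $I=I_\xi$ and write $\alpha:\Theta\to\Hom_R(I,R/I)$ for the map $v\mapsto(f\mapsto v(f))$. Its kernel is the $R$-submodule $D_I$, so $r=\dim\Theta/D_I$. For $f\in R$ let $H_f=f_y\partial_x-f_x\partial_y$, so that $\iota_{H_f}(dx\wedge dy)=df$. These fields form the kernel $\Ham$ of the surjection $\dv:\Theta\to R$.

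\begin{remark}\label{unit}
For a 2-form $\Omega$ define $\dv_\Omega$ by $d(\iota_v\Omega)=\dv_\Omega(v)\,\Omega$. If $\phi$ is a unit then $\dv_{\phi\Omega}(v)=\phi^{-1}\dv_\Omega(\phi v)$. So for an $R$-module $D$ of vector fields, the codimension of $\dv_\Omega(D)$ does not change when $\Omega$ is multiplied by a unit. In particular $\delta$ can be computed in any formal coordinates.
\end{remark}

\begin{lemma}\label{nilpotent}
Every $v\in D_I$ vanishes at the origin. If the linear part of some $v\in D_I$ is not nilpotent, then $\xi$ is quasi-homogeneous.
\end{lemma}

\begin{proof}
If $v(0)\ne0$, choose a linear form $z$ with $v(z)$ a unit, and let $N$ be minimal with $z^N\in I$. Then $Nz^{N-1}v(z)\in I$, a contradiction.

Now fix $N\ge2$ with $\fm^N\subset I$. The field $v$ acts on $R/\fm^N$. Its semisimple part is a derivation and a polynomial in $v$, so it preserves $I/\fm^N$ and the powers of $\fm$. Choose coordinates $x,y$ whose classes are eigenvectors, with eigenvalues $(a,b)\neq(0,0)$. Then $I$ is generated by $\fm^N$ and by polynomials on whose monomials $x^iy^j$ the number $ai+bj$ is constant. If $a/b$ is a positive rational number we are done. Otherwise, of any two monomials with the same eigenvalue, one divides the other. Each of our generators is then a monomial times a unit, and $I$ is monomial.
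\end{proof}

\begin{proof}[Proof of Theorem A]
The functions $p_f=\sum_if(x_i,y_i)$, for $f\in\CC[x,y]$, generate the coordinate ring of $\Snc$ \cite{Weyl}. By Haiman's theorem, $T_{[\xi]}P_n$ is therefore the common kernel of the forms $d(h^*p_f)$ at $[\xi]$.

There is a symplectic form $\omega_n$ on $\Hnc$ which equals $\sum dx_i\wedge dy_i$ on the dense open set of reduced subschemes \cite[\S1.4]{Nakajima}. On that set $\alpha_n(v)$ is, up to a fixed sign, the vector field moving each point along $v$. Hence
$$
\omega_n(\alpha_n(H_f),\,\cdot\,)=\pm\, d(h^*p_f)
$$
there, and so on all of $\Hnc$. Since $\alpha$ kills $\fm^n\Theta$, it makes no difference whether $f$ runs over polynomials or power series. We conclude that $T_{[\xi]}P_n=\alpha(\Ham)^\perp$. The formula follows, because
$$
\alpha(\Theta)/\alpha(\Ham)\cong\Theta/(D_I+\Ham)\cong R/\dv(D_I).
$$

If $I$ is homogeneous for positive weights $a,b$, then $D_I$ contains $R\eps$, where $\eps=ax\partial_x+by\partial_y$. The identity
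\begin{equation}\label{euler}
\dv(x^iy^j\eps)=\big(a(i+1)+b(j+1)\big)x^iy^j
\end{equation}
gives $\delta=0$, as in \cite{DR}. Conversely, if $\delta=0$ then some $v\in D_I$ has divergence $1$. Its linear part has trace $1$, so Lemma \ref{nilpotent} applies.
\end{proof}

\section{The proof of the inequalities in Theorem B}

We write $S=\bigoplus S_j$ for the graded ring $\CC[x,y]$, and we set $\binom m2=0$ for all $m\le1$. We begin with the second inequality, which uses only that $D_I$ is a module.

\begin{proposition}\label{second}
If $D\subset\Theta$ is a submodule of finite colength $r$, then $\dim R/\dv(D)\le\frac12(r+1-\sqrt{r+1})$.
\end{proposition}

\begin{proof}
Replacing $D$ by its module of initial forms preserves $r$ and cannot decrease the codimension $\delta$ of $\dv(D)$. So assume that $D$ is graded and that $\delta>0$. Let $\delta_j$ be the codimension of $\dv(D)\cap S_j$ in $S_j$, and let $s_j$ be the codimension of $K_j=\{f\in S_j:H_f\in D\}$. Then $\delta=\sum_{j\ge0}\delta_j$ and $r=\sum_{j\ge0}(\delta_j+s_{j+1})$.

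As $\dv(gH_f)=H_f(g)$, the partial derivatives of any $f\in K_{j+1}$ lie in $\dv(D)$. Identify $S_j^*$ with the forms of degree $j$ in $\partial_x,\partial_y$, and let $W\subset S_j^*$ be the annihilator of $\dv(D)\cap S_j$. Then $\partial_xW+\partial_yW$ annihilates $K_{j+1}$. Hence $s_{j+1}\ge\delta_j+1$ whenever $\delta_j>0$.

If $s_{j+1}=0$, then $D$ contains $\ell^iH_\ell$ for all linear forms $\ell$ and all $i\ge j$. Powers of linear forms span $S_{i+1}$, so $s_{i+1}=0$ and $\delta_i=0$ for all $i\ge j$.

Let $u-1$ be the last index with $\delta_{u-1}>0$. We have shown that $s_{j+1}\ge\delta_j+1$ for all $0\le j<u$, so $w:=r-2\delta\ge u$. Also $\delta\le\binom{u+1}2$. Thus $r=2\delta+w\le w^2+2w$, that is, $w\ge\sqrt{r+1}-1$.
\end{proof}

For the first inequality we need a setting which is stable under blowing up.

\begin{definition}
A \emph{boundary} on $R$ is a pair $(B,\Omega)$. Here $B$ is a divisor which in suitable coordinates has equation $\beta\in\{1,x,xy\}$, and $\Omega$ is a nonzero 2-form whose divisor of zeros is supported on $B$. Let $c=\deg\beta$ be the number of branches of $B$, and let $\Theta_B\subset\Theta$ be the module of fields tangent to $B$. For an ideal $I$ of finite colength put
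$$
r_B(I)=\dim\Theta_B/(D_I\cap\Theta_B),\qquad \delta_{B,\Omega}(I)=\dim R/\dv_\Omega(D_I\cap\Theta_B).
$$
\end{definition}

The \emph{order} of $I$ is the largest $k$ with $I\subset\fm^k$. Our goal is the following.

\begin{proposition}\label{log}
If $I$ has colength $n$, then $r_B(I)+\delta_{B,\Omega}(I)\le n$, unless $B=\emptyset$ and $I$ has order $1$.
\end{proposition}

For $t\ge0$ let $\Theta_B^t=\Theta_B\cap\fm^{t+1}\Theta=\fm^t\Theta_B^0$. Then
\begin{equation}\label{count}
\dim\Theta_B/\Theta_B^t=(t+1)(t+2-c),\qquad \dv_\Omega(\Theta_B^t)=\fm^t.
\end{equation}
The first formula is a count of monomials. For the second, Remark \ref{unit} lets us take $\Omega=x^ay^b\,dx\wedge dy$. Then $\dv_\Omega$ maps $\Theta_B^t$ into $\fm^t$, and it sends $x^iy^j(x\partial_x+y\partial_y)$ to $(i+j+a+b+2)x^iy^j$.

We will use the classical fact that if $f,g\in\fm$ is a regular sequence, then the Jacobian $H_f(g)$ spans the socle of $R/(f,g)$ \cite{SS}. It implies that
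\begin{equation}\label{socle}
\fm H_f\subset D_I\qquad\text{for all }f\in I.
\end{equation}
Indeed, suppose $I\ne R$. Any two elements of $I$ can be made into a regular sequence by adding terms of very high order, and this does not change their Jacobian modulo $I$.

\begin{lemma}\label{ham}
Write $\Omega=(w/\beta)\,dx\wedge dy$. For $g\in R$ define $v_g$ by $\iota_{v_g}\Omega=d(wg)$.
\begin{enumerate}
\item The fields $v_g$ are exactly the elements of $\Theta_B$ killed by $\dv_\Omega$.
\item If $g\in\fm^{t+2-c}$, then $v_g\in\Theta_B^t$.
\item If $B\ne\emptyset$ and $g\in I$, then $v_g\in D_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w$ is a unit times a monomial, and vanishes exactly on $B$. So $v_1=(\beta/w)H_w$ lies in $\Theta_B$, as does
$$
v_g=(\beta/w)H_{wg}=\beta H_g+gv_1.
$$
The first expression gives (2), and the second gives (3) by \eqref{socle}. Clearly $\dv_\Omega(v_g)=0$. Conversely, if $v\in\Theta_B$ and $\dv_\Omega(v)=0$, then $\iota_v\Omega=dF$ with $F(0)=0$. Since $v$ is tangent to $B$, both $xF_x$ and $yF_y$ lie in the monomial ideal $(w)$. Hence so does $F$.
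\end{proof}

Now fix $I$ of colength $n$ and order $k\ge1$. Let $\pi:X\to\operatorname{Spec}R$ be the blow-up of the origin, with exceptional curve $E\cong\PP^1$ and $\Oc_X(1)=\Oc_X(-E)$. Write $I\Oc_X=\Ic(k)$, where $\Ic$ is an ideal sheaf of finite colength $n'$.

An element of $I$ of order $k$ gives an injection $\Oc_X(d-k)\to\Ic(d)$. Its cokernel is supported on the strict transform of a curve, which is affine. Therefore
\begin{equation}\label{h1}
h^1(\Ic(d))\le h^1(\Oc_X(d-k))=\sum_{j\ge d-k}h^1(\Oc_{\PP^1}(j))=\binom{k-d}2.
\end{equation}
For $j\ge0$ let $J_j=H^0(\Ic(k+j))\subset\fm^{k+j}$. By \eqref{h1} this ideal has colength $\binom{k+j+1}2+n'$. We have $I\subset J_0$ and $\fm J_j\subset J_{j+1}$. The $J_j$ induce filtrations on $I$, $J_0$ and $J_0/I$, whose associated graded $S$-modules form an exact sequence
$$
0\to U\to G\to Q\to0.
$$
Put $q_j=\dim Q_j$ for $j\ge0$, put $q_{-1}=k$, and let $e_i=q_{i-1}-q_i$ for $i\ge0$. Then $\sum e_i=k$ and
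\begin{equation}\label{length}
n-n'=\binom{k+1}2+\sum_{j\ge0}q_j.
\end{equation}
The next lemma is modeled on Iarrobino's count of the ideals with a given Hilbert function \cite{Iarrobino}. The advantage of our filtration over the $\fm$-adic one is that the sequence $(e_i)$ has no gaps.

\begin{lemma}\label{graded}
There is an integer $L$ with $1\le L\le k$ such that $e_i\ge1$ for $i<L$ and $e_i=0$ for $i\ge L$. Moreover:
\begin{enumerate}
\item $J_{L-1}\subset I$;
\item if $L=k$, then $I$ is generated by two elements;
\item $\dim\Hom_S(U,Q)_j=q_j+\sum_{i\ge0}e_ie_{i+j+1}$ for all $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gc=\Ic(k)/\Ic(k+1)$, a coherent sheaf on $E$. By \eqref{h1}, $G_j=H^0(\Gc(j))$ for $j\ge0$. This space has dimension $k+j+1$, so $\Gc$ has rank $1$ and degree $k$. As $I$ generates $\Ic(k)$, there is an exact sequence
$$
0\to\Nc\to U_0\otimes\Oc_E\to\Gc\to0.
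$$
Since $k\ge1$ we must have $\dim U_0\ge2$, which says that $e_0\ge1$. For $j\ge0$ the space $Q_j$ is a quotient of $G_j/S_jU_0=H^1(\Nc(j))$. So every nonzero linear form $\ell$ maps $Q_j$ onto $Q_{j+1}$. If $q_j=q_{j+1}>0$, then $\det(\ell:Q_j\to Q_{j+1})$ would vanish for some $\ell\ne0$, which is impossible. Thus the $q_j$ decrease strictly until they reach zero. This gives $L$. We have $q_j=0$ for $j\ge L-1$, and $J_j\subset I$ for large $j$, so (1) follows.

If $L=k$, then $q_j=k-1-j$ for $j<k$. So $\dim U_0=2$ and $\Nc\cong\Oc_E(-k)$, whence $\dim G_j/S_jU_0=q_j$ for all $j\ge 0$. Thus $U=SU_0$, and (2) follows from Nakayama's lemma.

For (3), choose an injection $\Oc_E\to\Gc$. Its cokernel has length $k$. So $G$ has a filtration with one factor $S$ and $k$ factors of the form $S/\ell$. The surjectivity of $\ell:Q_j\to Q_{j+1}$ gives, for $j\ge0$,
$$
\Ext^1_S(G,Q)_j=0,\qquad \dim\Hom_S(G,Q)_j=q_j+ke_{j+1}.
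$$
Also $\Ext^2_S(Q,Q)_j$ is dual to $\Hom_S(Q,Q)_{-j-2}$, which is zero because $Q$ is generated in degree $0$. The long exact sequence now gives
$$
\dim\Hom_S(U,Q)_j=q_j+ke_{j+1}-\sum_a(-1)^a\dim\Ext^a_S(Q,Q)_j.
$$
These Ext groups are computed by the Koszul complex
$$
\Hom_\CC(Q,Q)_j\to\Hom_\CC(Q,Q)_{j+1}^{\oplus2}\to\Hom_\CC(Q,Q)_{j+2}.
$$
So the alternating sum equals $\sum_{i\ge0}q_i(e_{i+j+1}-e_{i+j+2})$, and summation by parts gives (3).
\end{proof}

We now transport the boundary to $X$. For a closed point $p\in E$, let $R_p$ be the completed local ring, $I_p=\Ic R_p$, and $z$ a local equation of $E$. Let $B_p$ be the germ of the reduced divisor $E\cup\pi^{-1}(B)$. For each $t\ge0$ the pair $(B_p,z^t\pi^*\Omega)$ is a boundary on $R_p$, with $B_p\neq\emptyset$. Define the finite sums
$$
r'=\sum_pr_{B_p}(I_p),\qquad \delta'_t=\sum_p\delta_{B_p,\,z^t\pi^*\Omega}(I_p).
$$
Fields in $\Theta_B^0$ lift to fields on $X$ tangent to every $B_p$. So there is a natural map
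$$
\lambda:\Theta_B^t\longrightarrow N:=\bigoplus_p z^t\Theta_{B_p}\big/z^t(D_{I_p}\cap\Theta_{B_p}).
$$
Its target has dimension $r'$. Let $V_t$ be its kernel. Near $p$, an element of $V_t$ is $z^t$ times a field preserving both $I_p$ and $(z)$. Hence
\begin{equation}\label{raise}
v(J_j)\subset J_{j+t}\qquad\text{for all }v\in V_t\text{ and }j\ge0.
\end{equation}

\begin{lemma}\label{estimates}
For every $t\ge0$,
\begin{align}
r_B(I)&\le r'+(t+1)(t+2-c)+\sum_{j\ge t}\dim\Hom_S(U,Q)_j,\label{rest}\\
\dim R/\dv_\Omega(V_t)&\le\delta'_t+\binom{t+1}2+\binom{k-t-2+c}2.\label{dest}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{count}, $V_t$ has codimension at most $r'+(t+1)(t+2-c)$ in $\Theta_B$. By \eqref{raise}, $\alpha(V_t)$ consists of homomorphisms $I\to J_0/I$ which raise the filtration by at least $t$. Those raising it by at least $j$, modulo those raising it by at least $j+1$, embed in $\Hom_S(U,Q)_j$. This proves \eqref{rest}.

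Let $Z$ be the kernel of $\dv_\Omega$ on $\Theta_B^t$. By \eqref{count},
$$
\fm^t/\dv_\Omega(V_t)\cong\Theta_B^t/(V_t+Z)\hookrightarrow N/\lambda(Z).
$$
As $\dim R/\fm^t=\binom{t+1}2$, it remains to bound $\dim N/\lambda(Z)$.

Let $w$ be as in Lemma \ref{ham} and put $d=t+2-c$. The pullback of $dx\wedge dy$ vanishes simply along $E$, and the reduced divisor $E\cup\pi^{-1}(B)$ equals $\pi^*B+(1-c)E$. So the function that Lemma \ref{ham} attaches to $(B_p,z^t\pi^*\Omega)$ is a local generator of the ideal sheaf $w\Oc_X(d)$. To a formal section $F$ of this sheaf at $p$, assign the field $v$ with $\iota_v\pi^*\Omega=dF$. By Lemma \ref{ham}(1), the resulting fields $z^{-t}v$ are exactly the elements of $\Theta_{B_p}$ killed by $\dv_{z^t\pi^*\Omega}$. By Lemma \ref{ham}(3), sections of $w\Ic(d)$ give zero in $N$. We obtain a linear map
$$
\psi:H^0\big(w\Oc_X(d)/w\Ic(d)\big)\to N
$$
whose cokernel has dimension $\delta'_t$.

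The global sections of $w\Oc_X(d)$ are the functions $wg$ with $g\in\fm^d$. Their image in the source of $\psi$ has codimension at most $h^1(\Ic(d))$. Finally $\psi(wg)=\lambda(v_g)$, and $v_g\in Z$ by Lemma \ref{ham}(1) and (2). Thus $\dim N/\lambda(Z)\le\delta'_t+h^1(\Ic(d))$, and \eqref{h1} gives \eqref{dest}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{log}]
We use induction on $n$, the case $n=0$ being trivial. Since $n'<n$ and every $B_p$ is nonempty, we have $\delta'_t\le n'-r'$ for all $t$. So it is enough to find one $t$ with
\begin{equation}\label{goal}
\delta_{B,\Omega}(I)-\delta'_t\ \le\ \Delta:=(n-r_B(I))-(n'-r').
\end{equation}
Put $K=k-L\ge0$ and $M=K-1+c\ge-1$.

We first bound $\Delta$ from below. Place $k$ balls in boxes numbered $0,\dots,L-1$, with $e_i$ balls in box $i$. No box is empty. Fix $u$ with $1\le u\le L$, and call two balls \emph{close} if the numbers of their boxes differ by less than $u$. The number of pairs which are not close is $\sum_{j\ge u-1}\sum_ie_ie_{i+j+1}$, and $\sum_{j=-1}^{u-2}q_j=\sum_ie_i\min(i+1,u)$. So \eqref{length}, Lemma \ref{graded}(3) and \eqref{rest} with $t=u-1$ give
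$$
\Delta\ge\sum_ie_i\min(i+1,u)+\#\{\text{close pairs}\}-u(u+1-c).
$$
Mark one ball in each box. The marked balls alone contribute $uL-\binom u2$ to the first term and $(u-1)L-\binom u2$ to the second. Each of the $K$ other balls contributes at least $1$ to the first term, and is close to at least $u$ marked balls. Therefore
\begin{equation}\label{Delta}
\Delta\ge(2u-1)(L-u)+K+Mu.
\end{equation}
When $u=L$ all pairs are close, and we may add $\binom K2$ to the right side. Note also that $(2u-1)(L-u)=\binom L2$ for $u=\lceil L/2\rceil$.

Suppose that $M\ge0$. By \eqref{raise} and Lemma \ref{graded}(1) we have $V_{L-1}\subset D_I$. So \eqref{dest} gives
$$
\delta_{B,\Omega}(I)-\delta'_{L-1}\le\binom L2+\binom M2.
$$
If $K<L$, take $u=\lceil L/2\rceil$. Then $M\le L\le2u$, so $\Delta\ge\binom L2+Mu\ge\binom L2+\binom M2$. If $K\ge L$, take $u=L$. Then $L-1\le M\le K+1$, so $\Delta\ge\binom{K+1}2+ML\ge\binom M2+\binom L2$. In both cases \eqref{goal} holds.

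Suppose finally that $M=-1$. Then $B=\emptyset$ and $L=k$, and $k\ge2$ by hypothesis. We may take $\Omega=dx\wedge dy$. By Lemma \ref{graded}(2), $I=(f,g)$. As the Jacobian spans the socle of $R/I$, the elements $\alpha(H_f)$ and $\alpha(H_g)$ span the space of all homomorphisms from $I$ to that socle. For $v\in V_{k-2}$ we have $\fm\, v(I)\subset J_{k-1}\subset I$, so $\alpha(v)$ is such a homomorphism. Thus $V_{k-2}\subset D_I+\Ham$, and $\dv(V_{k-2})\subset\dv(D_I)$. Now \eqref{dest} with $t=k-2$ and \eqref{Delta} with $u=\lceil k/2\rceil$ give
$$
\delta_{B,\Omega}(I)-\delta'_{k-2}\le\binom{k-1}2\le\binom k2-\Big\lceil\frac k2\Big\rceil\le\Delta.
$$
This proves \eqref{goal} in the last case.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem B]
The first is Proposition \ref{log} with $B=\emptyset$, and the second is Proposition \ref{second}. If $\delta>0$, then by Theorem A and Lemma \ref{nilpotent} the elements of $D_I$ vanish at the origin, and their linear parts form a vector space of nilpotent $2\times2$ matrices. Such a space has dimension at most $1$. Hence $r\ge2+3=5$.
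\end{proof}

\section{Constructing subschemes with prescribed defect}

In this section we prove parts (1) and (2) of Theorem B. The first comes from a single family of complete intersections.

\begin{proposition}\label{family}
Let $1\le d<b$ with $b\ne2d$, let $m=\min(b-d,d)-1$, and let $a\ge d+m$. Then the ideal
$$
I=(y^2+x^dy+x^b,\ x^ay)
$$
has $n=2a+b$, $\ n-r=d-1$ and $\delta=m$.
\end{proposition}

\begin{proof}
Call the generators $f$ and $g$. The $\CC[[x]]$-module $R/(f)$ is free on $1,y$, and $I/(f)$ is spanned by $x^{a+b}$ and $x^ay$. So $n=2a+b$. Modulo $f\Theta\subset D_I$, a vector field has a unique expression
$$
v=(p_0+p_1y)\partial_x+(q_0+q_1y)\partial_y,\qquad p_i,q_i\in\CC[[x]].
$$
We reduce $v(g)$ and $v(f)$ using $y^2\equiv-x^dy-x^b$. The condition $v(g)\in I$ says that $p_0=xP$ and $q_0=x^{b-1}Q$ for some $P,Q\in\CC[[x]]$ with $Q(0)=ap_1(0)$. These are $1+b$ linear conditions. Given them, $v(f)\in I$ is equivalent to
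\begin{align*}
2q_1&\equiv bP+x^{d-1}(Q-dp_1)&&\bmod x^a,\\
(b-2d)P&\equiv2x^{b-d-1}(bp_1+2Q)-x^{d-1}(dp_1+Q)&&\bmod x^{a-d}.
\end{align*}
Hence $r=1+b+a+(a-d)=n-(d-1)$.

The congruences force $P,q_1\in(x^m)$. Since $f,f_x,f_y$ lie in $(x^m,y)$ as well, we get $\dv(D_I)\subset(x^m,y)$ and $\delta\ge m$. If $b>2d$ then $m=n-r$, so $\delta=m$ by Proposition \ref{log}.

If $b<2d$, give $x,y$ the weights $2,b$, and let $\eps=2x\partial_x+by\partial_y$. Take $p_1=1$ and $Q=a$, and solve the two congruences as equalities. Since $m<d-1$ and $2m<b-2$, this gives an element of $D_I$ whose initial form is a nonzero scalar multiple of $x^m\eps$. By \eqref{socle}, $D_I$ also contains $xH_f+bf\partial_y$, whose initial form is $y\eps$. By \eqref{euler}, every monomial of $(x^m,y)$ is then an initial form of an element of $\dv(D_I)$. So $\delta\le m$.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
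Apply Proposition \ref{family} with $d=\rho+1$. Take $b=d+m+1$ if $m<\rho$, and $b=2d+1$ if $m=\rho$.
\end{proof}

For part (2) we first choose the module of vector fields and then find the ideal. Differential operators with polynomial coefficients are bigraded by their degrees in $x$ and $y$. We give the bidegree $(i,j)$ the \emph{degree} $i+j$ and the \emph{weight} $2i+3j$. The fields of positive weight form the module
$$
\Theta_+=\CC\, y\partial_x+\fm^2\Theta.
$$
Let $D\subset\Theta_+$ be a submodule of finite colength generated by bihomogeneous fields. Let $\Uc(D)$ be the algebra of operators generated by $x$, $y$ and the bihomogeneous elements of $D$. We call $D$ \emph{closed} if every vector field in $\Uc(D)$ belongs to $D$.

\begin{lemma}\label{realize}
If $D$ is closed, then $D=D_I$ for some ideal $I\subset\fm^2$ of finite colength.
\end{lemma}

\begin{proof}
Choose $N\ge1$ such that $D$ contains all fields of weight greater than $N$. The generators of $\Uc=\Uc(D)$ have positive weight. So an operator of weight $j$ in $\Uc$ has order at most $j$, and the set $\Sigma$ of bidegrees of weight at most $2N$ which occur in $\Uc$ or in $\Theta$ is finite.

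For large $k$ we can choose a set $F\subset\NN^2$, consisting of $N+1$ points of each of the weights $k,k+1,\dots,k+N$, such that the sets $\mu+\Sigma$ for $\mu\in F$ are disjoint. Put
$$
f=\sum_{(i,j)\in F}x^iy^j,\qquad I=\Uc f+R_{>k+2N},
$$
where the last term is the ideal generated by the monomials of weight greater than $k+2N$. Then $I$ is an ideal and $D\subset D_I$.

Let $v\in D_I$. To show that $v\in D$, we may assume that all its components have weight at most $N$. There is $P\in\Uc$, with components of weight at most $2N$, such that $(v-P)f\in R_{>k+2N}$. Let $\nu\in\Sigma$ have weight at most $N$. By disjointness, the component $v_\nu-P_\nu$ kills every monomial of $f$. This operator has order at most $N$, so it acts by
$$
x^iy^j\mapsto\phi(i,j)\,x^{i+\nu_1}y^{j+\nu_2}
$$
for a polynomial $\phi$ of degree at most $N$. As $\phi$ vanishes at $N+1$ points on each of $N+1$ lines, it is zero. Thus $v_\nu=P_\nu\in\Uc$, and so $v_\nu\in D$.
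\end{proof}

\begin{proof}[Proof of Theorem B(2)]
For $m=0$ take $I=(x^2,y^{s-2})$, which has $r=s$ by \cite[Theorem B]{BS}. For $m\ge1$, by Lemma \ref{realize} we need a closed module $D$ of colength $s$ with $\dim R/\dv(D)=m$.

It suffices to find one of colength at most $s$. Indeed, if $D$ is closed then so is $D\cap D_{(y,x^a)}$, since the operators it generates preserve $(y,x^a)$. This intersection is obtained from $D$ by deleting the fields $x^j\partial_y$ with $j<a$, which have divergence zero. So we can increase the colength one step at a time without changing $\dv(D)$.

For $m=1$ take $D=\Theta_+$, which is closed and has colength $5$. For $m\ge2$ write $m=\binom{u+1}2-b$ with $u\ge2$ and $0\le b<u$. The hypothesis says that $w=s-2m$ satisfies $w\ge0$ and $\binom{w+1}2\ge m$. Hence $s\ge2m+u$.

Let $\eps=x\partial_x+y\partial_y$. The fields $H_f$ and $g\eps$, for monomials $f\ne1$ and $g$, form a bihomogeneous basis of the polynomial vector fields. Let $D$ be the $\fm$-adic closure of the span of
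\begin{itemize}
\item the $H_f$ with $\deg f>u$, or with $\deg f=u$ and $\deg_xf<b$;
\item the $g\eps$ with $\deg g>u-1$, or with $\deg g=u-1$ and $\deg_xg<b$.
\end{itemize}
Call a bidegree \emph{full} if $D$ contains every field of that bidegree. A bidegree $(i,j)$ is full if $i+j\ge u$, or if $i+j=u-1$ and $i<b$. It follows that $D$ is a submodule, and it lies in $\Theta_+$. It omits $m$ of the fields $g\eps$ and $m+u$ of the fields $H_f$. So it has colength $2m+u$, and $\dim R/\dv(D)=m$.

It remains to see that $D$ is closed. The algebra $\Uc(D)$ is spanned by polynomials and by products of bihomogeneous elements of $D$. So we only need to examine products of two or more fields whose bidegree is not full. If $b=0$ or $u\ge4$, every product has degree at least $u$. If $u=3$ and $b>0$, a product of degree less than $3$ has two factors, each of degree $1$ and of $x$-degree at most $b-2\le0$, so its bidegree is full.

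If $u=2$ and $b=1$, the only bidegree of positive weight which is not full is $(1,0)$, of weight $2$. The only products of this bidegree are those of $y\partial_x$ and $x^2\partial_y$, in either order. A combination of these two products which has order at most one is a multiple of their commutator $-H_{x^2y}$, and this lies in $D$.
\end{proof}

\section{Computing the defect at subschemes of small length}

In this section we prove Theorem C. By Theorem A, its first statement asks for which $n$ all ideals of colength $n$ are quasi-homogeneous.

\begin{proposition}\label{small}
Every ideal $I\subset R$ of colength $1\le n\le8$ is quasi-homogeneous.
\end{proposition}

\begin{proof}
The order of $I$ is at most $3$, and ideals of order $1$ are monomial in suitable coordinates.

Suppose that $I$ has order $2$. If $I$ contains the equation of a node, say $xy$, then it equals $(xy,x^a,y^b)$ or $(xy,x^a+\lambda y^b)$ and we are done. So assume that it does not. In suitable coordinates $I$ contains $f=y^2-x^m$ with $3\le m\le\infty$, where $x^\infty=0$. Take a triangular $\CC[[x]]$-basis of $I/(f)$ in the free module $R/(f)$. Since $I/(f)$ is stable under multiplication by $y$, we find
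$$
I=\big(y^2-x^m,\ x^a(y+p(x)),\ x^{a+b}\big),\qquad n=2a+b,
$$
with $b\ge0$, $\deg p<b$ and $p^2\equiv x^m \bmod x^b$. In particular $p(0)=0$. We have $a\ge2$, as $I$ has order $2$ and contains no node. If $p=0$ we are done. Otherwise $b\ge2$.

If $b\ge3$, then $a=2$ and $x^2$ divides $p$. With $z=y+p$ we get $I=(z^2+q(x),\,x^2z,\,x^{2+b})$. A change of the coordinate $x$ makes $q$ a monomial or zero, and we are done.

If $b=2$, then $p=\lambda x$ with $\lambda\ne0$, and $a\in\{2,3\}$. For $m\ge a+2$ the ideal is homogeneous. For $m=a+1$ put $z=y+x^a/(2\lambda)$. Then $I=(z^2,\,x^a(z+\lambda x),\,x^{a+2})$ is again homogeneous. There remains the case $a=m=3$. Here $R/(f)=\CC[[t^2,t^3]]$, and $I/(f)$ is generated by $\lambda t^8+t^9=s^8$, where $s=t(\lambda+t)^{1/8}$. As $\CC[[s^2,s^3]]=\CC[[t^2,t^3]]$, we can lift $s^2,s^3$ to new coordinates. In these $I=(y^2-x^3,x^4)$.

Suppose that $I$ has order $3$. If $\fm^4\subset I$ then $I$ is homogeneous. Otherwise $R/I$ has Hilbert function $(1,2,3,1,1)$. The quartic apolar to the initial ideal then has proportional partial derivatives, so it is a fourth power. After a linear change of coordinates the cubic initial forms of $I$ are therefore $yS_2$, and
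$$
I=(x^2y+ax^4,\ xy^2+bx^4,\ y^3+cx^4)+y\fm^3+\fm^5
$$
with $a,b,c\in\CC$. If $c\ne0$, taking $x-(b/c)y$ as the new $x$ makes $b=0$. Taking $y+ax^2$ as the new $y$ then makes $a=0$ without changing $b$ or $c$. At most one generator is now a binomial, and it is homogeneous for some positive weights.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $n\le8$ equality holds by Proposition \ref{small} and Theorem A. For $n\ge9$ put $k=n-5\ge4$ and
$$
I_0=y\fm^3+(x^{k+1}),\qquad I=I_0+(x^2y-y^3,\ xy^2-x^k).
$$
The ideal $I_0$ has colength $k+7$, and the two binomials are independent elements of the socle of $R/I_0$. So $I$ has colength $n$.

Let $v\in D_I$ have linear part $(ax+by)\partial_x+(cx+dy)\partial_y$. Modulo $I_0$ we have $v(x^3y)\equiv x^3\,v(y)|_{y=0}$. Since $I\cap\CC[[x]]=(x^{k+1})$, this forces $c=0$. The cubic part of $v(x^2y-y^3)$ is then $(2a+d)x^2y+2bxy^2-3dy^3$, which forces $a=d$. Finally
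$$
v(xy^2-x^k)\equiv3axy^2+by^3-kax^k\mod I_0,
$$
so $b=0$ and $(k-3)a=0$. Thus $D_I\subset\fm^2\Theta$. Hence $\dv(D_I)\subset\fm$ and $\delta>0$.

Next, Proposition \ref{family} with $a=2d-1$ and $b\ge2d+1$ gives a subscheme of defect $d-1$ in every length $n\ge6d-1$. This is the lower bound. For the upper bound we may assume that $\xi$ is not curvilinear. Then $r\ge2$ by Lemma \ref{nilpotent}, and Theorem B gives $3\delta\le(n-r)+(r+1-\sqrt{r+1})<n$.
\end{proof}

It follows that the corank of $\alpha_n$ always determines the dimension of the tangent space up to a factor of $5/4$.

\begin{corollary}
For $n\ge2$ and every $[\xi]\in P_n$ we have $\dim T_{[\xi]}P_n<\frac54\crk(\alpha_n|_{[\xi]})$.
\end{corollary}

\begin{proof}
If $\xi$ is curvilinear, the dimension and the corank both equal $n-1$. Otherwise Theorems B and C give $2n-r\ge n+\delta>4\delta$, and we conclude by Theorem A.
\end{proof}

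\begin{remark}
Theorem B determines all pairs $(n-r,\delta)$ and all pairs $(r,\delta)$ with $\delta>0$. We have not determined all triples $(n,r,\delta)$, and we do not claim that the constants $1/6$, $1/3$ and $5/4$ are optimal.
\end{remark}

\end{document}
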